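\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{bigthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\title{The order of additive bases arising from a Hardy field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a function from a Hardy field that grows like $x^{d+o(1)}$.
Chan, Kumchev and Wierdl proved that the numbers $[f(n)]$ form an
asymptotic basis if $f$ stays away from rational polynomials. For every
such field and every $f\to\infty$ of polynomial growth, we show that the
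order of this sequence exceeds a local invariant by at most
$4d\log d+O(d)$ for large $d$, also when $n$ is restricted to primes.
The invariant equals $1$ unless $f$ is within a bounded distance of a
real multiple of an integer polynomial. For a class of perturbed powers
we reach the optimal order of magnitude $O(d)$.
\end{abstract}

\maketitle

\section{Introduction}

A set $\cS$ of integers is an asymptotic basis if, for some $s$, the
sumset
\[
  s\cS=\{a_1+\dots+a_s \mid a_i\in\cS\}
\]
contains all large integers. The least such $s$ is the \emph{order}
$\ord(\cS)$, and we put $\ord(\cS)=\infty$ if there is none. Waring's
problem asks for the order $G(m)$ of the $m$th powers of the
non-negative integers. Vinogradov's bound $G(m)\ll m\log m$ was recently
replaced by the bound
\begin{equation}\label{1.1}
  G(m)\ll m
\end{equation}
of Chow and Dietmann \cite{ChDi}; see also Davidson \cite{Davi}.

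Less is known about other sequences. For integer polynomials of degree
$m$, the general bounds have size $m\log m$ once the congruence
conditions are accounted for; see Ford \cite{Ford}. Segal proved that
the numbers $[n^c]$ form a basis for non-integral $c$, and Deshouillers
\cite{Desh} bounded the order by $(4+o(1))c\log c$. The same bound had
been found by Piatetski-Shapiro \cite{PS} for the corresponding
inequality in primes. Asymptotic formulae are known for $[n^c]$ (see
Bhargava \cite{Bhar}) and for pseudo-polynomials (Madritsch
\cite{Madr}), with a number of summands at least quadratic in the
degree.

Chan, Kumchev and Wierdl \cite{CKW} treated a much wider class.
Throughout the paper, $f$ belongs to a Hardy field, tends to infinity,
and is bounded by a power of $x$. We write
\[
  d=\lim_{x\to\infty}\frac{\log f(x)}{\log x},\qquad
  k=\max\big(2,\lceil d\rceil\big).
\]
We fix any $x_0\ge1$ such that $f$ is defined and positive on
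$[x_0,\infty)$, and put
\[
  \cA=\{[f(n)]\mid n\ge x_0\},\qquad
  \cP=\{[f(p)]\mid p\ge x_0,\ p\text{ prime}\}.
\]
The main theorem of \cite{CKW} says that $\cA$ is an asymptotic basis if
\begin{equation}\label{1.2}
  |f(x)-g(x)|\to\infty\quad\text{for every } g\in\mathbb Q[x].
\end{equation}
No bound for the order is stated there. The proof gives one that is at
best exponential in $d$, whereas counting gives only $\ord(\cA)\ge d$.
Our first result closes this gap up to a factor $\log d$, and it does so
with prime variables.

\begin{bigthm}\label{thmA}
Suppose that $f-\lambda g$ is unbounded for every $\lambda\in\mathbb R$
and every $g\in\mathbb Z[x]$. Then
\[
  \ord(\cA)\le\ord(\cP)\le 4k\log k+13k+8 .
\]
\end{bigthm}

This applies to $x^d$ with $d\notin\mathbb Z$ and to $x^d/\log x$. It
also applies to functions that are very close to polynomials, such as
$x^k+\log\log x$.

The hypothesis cannot be replaced by \eqref{1.2}. If $f(x)=\lambda x^k$
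with $\lambda>1$ irrational, then $\lambda^{-1}(s\cA)$ lies in an arc of
length $s/\lambda$ modulo $1$, so $\ord(\cA)\ge\lambda$. Obstructions of
this kind turn out to be the only reason for a large order. Call
$\cB\subseteq\mathbb Z$ \emph{full} if, for all $\theta\in\mathbb R$,
$n\in\mathbb Z$ and $\rho>0$, there is an $a\in\cB$ with
$\|\theta(n-a)\|<\rho$. Equivalently, $\cB$ meets every residue class,
and $\theta\cB$ is dense modulo $1$ for every irrational $\theta$. Let
$\Gamma(\cS)$ be the least $s\ge1$ such that $s\cS$ is full, with
$\Gamma(\cS)=\infty$ if there is none. The next theorem needs no further
hypothesis on $f$.

\begin{bigthm}\label{thmB}
Let $\cS$ be either $\cA$ or $\cP$. Then
\[
  \Gamma(\cS)\le\ord(\cS)\le\Gamma(\cS)+4k\log k+13k+7 .
\]
These quantities are finite if and only if the differences of elements
of $\cS$ have greatest common divisor $1$. This is the case, for both
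sets, whenever \eqref{1.2} holds.
\end{bigthm}

One would like to remove the factor $\log k$. We can do this when $f$
has a dominant term of rational degree.

\begin{bigthm}\label{thmC}
Suppose that $f(x)=\lambda x^d+O(x^\kappa)$, where $\lambda>0$ and
$0<\kappa<d$, and that $vd\in\mathbb N$ for some $v\in\mathbb N$. Then
\[
  \ord(\cA)\le\Gamma(\cA)
  +2\left(\left[\frac{\log(11k^2)}{\log(d/\kappa)}\right]+1\right)G(vd)+8k+5 .
\]
In particular, if $d\ge2$ and $\kappa\le d^{1-\eta}$ with $0<\eta\le1$,
then by \eqref{1.1}
\[
  \ord(\cA)\le\Gamma(\cA)+O(vd/\eta),
\]
with an absolute implied constant.
\end{bigthm}

We shall see that $\Gamma(\cA)=1$ under the hypothesis of
Theorem~\ref{thmA}. So the sequences $[n^k+\sqrt2\,n]$ and
$[n^k+n^{\sqrt k}\log n]$ have order $\asymp k$ for large $k$.

We have not proved that $\ord(\cA)\ll k$ for every $f$ in
Theorem~\ref{thmA}. For $[n^c]$ with $c$ irrational, we do not lower the
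classical leading constant $4$. What is new is that this strength holds
throughout a Hardy field and for primes, that the local obstruction is
identified, and that the bound is linear in the cases of
Theorem~\ref{thmC}. Proposition~\ref{p1} reduces the general linear bound
to showing that some sumset $t\cA$ with $t\ll k$ has at least
$M^{1-1/(11k^2)}$ elements up to $M$.

The proof combines several known ideas. Diminishing ranges go back to
Hardy, Littlewood and Vinogradov. The comparison of mean values over
primes with those over integers is standard (see Hua \cite{Hua}). We
replace $f$ by a Taylor polynomial on a short interval, as do
Frantzikinakis and Wierdl \cite{FrWi} and, for primes, Koutsogiannis and
Tsinas \cite{KoTs}; the hypothesis of Theorem~\ref{thmA} also appears in
\cite{FrWi}. We do not compute a singular series. Instead we show, in
the manner of Bogolyubov, that the representation function is almost
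periodic. A single frequency governs the almost periods, and this lets
us treat all $f$ at once.

\section{Preliminaries}

\paragraph{\bf Notation.} We write $e(x)=e^{2\pi ix}$, and $[x]$, $\{x\}$
and $\|x\|$ for the integer part of $x$, its fractional part and its
distance from $\mathbb Z$. The letter $p$ denotes a prime, and $\eps$ is
an arbitrarily small positive number. Implied constants may depend on
$f$ and $\eps$.

\subsection{Hardy fields}

A Hardy field is a field of germs at $+\infty$ of real functions that is
closed under differentiation. We may enlarge the field containing $f$
so that it contains $\mathbb R$, $x$ and $\log x$ (see \cite{Bosh}).
Each of its elements is eventually monotone and of constant sign.

If $u$ is in the field, then $|u'|$ is eventually monotone. Hence
$x|u'(x)|$ is at most $|u(2x)-u(x)|+2|u(x)-u(x/2)|$. It follows that
\begin{equation}\label{2.1}
  f^{(j)}(x)\ll_j x^{d-j+\eps}\qquad(j\ge0).
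\end{equation}
If moreover $u(x)\to\infty$, then
\begin{equation}\label{2.2}
  u'(x)\ge\frac{u(x)}{x\log^2x}\qquad\text{for large }x.
\end{equation}
Indeed, otherwise the opposite inequality would hold for all large $x$,
and $\log u$ would be bounded. Finally, $xf'(x)/f(x)$ has a limit, which
must be $d$. So when $d>0$ we have $f'(x)=x^{d-1+o(1)}$ and
\begin{equation}\label{2.3}
  f(cx)\sim c^df(x),\qquad f'(cx)\sim c^{d-1}f'(x),
\end{equation}
uniformly for $c$ in compact subsets of $(0,\infty)$.

\subsection{Primes}

We quote two results. The first is due to Bergelson, Kolesnik and Son
\cite{BKS}. For the second see \cite[\S10.5]{IwKo} or \cite{PPS}.

\begin{lemma}\label{l1}
Let $u$ be a function of polynomial growth from a Hardy field. The
sequence $u(p)$ is uniformly distributed modulo $1$, unless
$u=g+O(\log x)$ for some $g\in\mathbb Q[x]$.
\end{lemma}

\begin{lemma}\label{l2}
Let $A,B>0$. If $x^{5/8}\le y\le x$, $q\le(\log x)^B$ and $(a,q)=1$,
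then
\[
  \sum_{\substack{x<p\le x+y\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p
  =\frac y{\varphi(q)}+O_{A,B}\big(y(\log x)^{-A}\big).
\]
\end{lemma}

Suppose that $d\le1/3$ and that $f(x)=n$ is a large integer. By
\eqref{2.1} and Lemma~\ref{l2}, some prime $p\in(x,x+x^{5/8}]$ has
$[f(p)]=n$. So $\ord(\cP)=1$ and the theorems are trivial.
\emph{From now on we assume that $d>1/3$.}

The next lemma keeps us away from the jumps of the integer part.

\begin{lemma}\label{l3}
There is a smooth function $\psi:\mathbb R\to[0,1]$, of period $1$ and
vanishing near the integers, with the following property. For every
large integer $X$ there are an integer $P\in[X,2X]$ and a real number
$\mu$ such that, with $H=P^{3/4}$,
\[
  [f(n)+\mu]=[f(n)]\quad(P<n\le P+H),\qquad
  \sum_{P<p\le P+H}\psi(f(p)+\mu)\log p\gg H .
\]
\end{lemma}

\begin{proof}
Suppose first that $f(p)$ is uniformly distributed. Take $\mu=0$ and any
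admissible $\psi\ne0$. The sum over $X<p\le2X$ is then $\gg X$. This
range is covered by $O(X^{1/4})$ intervals $(P,P+P^{3/4}]$, and one of
them will do.

Otherwise Lemma~\ref{l1} gives $f=g+r$ with $g\in\mathbb Q[x]$ and
$r=O(\log x)$, so that $r'\ll x^{\eps-1}$. Let $D\in\mathbb N$ satisfy
$Dg\in\mathbb Z[x]$. On $[X,X+3X^{3/4}]$ the function $Dr$ is monotone
and varies by $o(1)$, so $[Dr]$ changes its value at most once. Hence,
for $P=X$ or $P=\lceil X+X^{3/4}\rceil$, it takes a constant value $z$
on $(P,P+H]$. Put $\mu=(z+\frac12)/D-r(P)$. For $P<n\le P+H$ we have
\[
  [Df(n)]=Dg(n)+z,\qquad D(f(n)+\mu)=Dg(n)+z+\tfrac12+o(1).
\]
Since $[y]=[[Dy]/D]$, we get $[f(n)+\mu]=[f(n)]$. We also get
$\|f(n)+\mu\|\ge1/(3D)$. Choose $\psi$ with $\psi(y)=1$ for
$\|y\|\ge1/(3D)$, and apply Lemma~\ref{l2}.
\end{proof}

\subsection{Bounds on exponential sums}

Put $K=4k$. Let $P$ be a large integer, $H=P^{3/4}$ and $L=\log P$. For
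$\xi\in\mathbb R^K$ write $\xi(y)=\xi_1y+\dots+\xi_Ky^K$ and
\[
  S(\xi)=\frac1H\sum_{1\le y\le H}e(\xi(y)),\qquad
  T(\xi)=\frac1H\sum_{P<p\le P+H}e(\xi(p-P))\log p .
\]
Define the \emph{height} of $\xi$ by
\[
  Z(\xi)=\min_{q\in\mathbb N}\,
  \max\big(q,\ H\|q\xi_1\|,\ \dots,\ H^K\|q\xi_K\|\big).
\]

\begin{lemma}\label{l4}
Let $A\ge2$ be fixed and let $P$ be large.
\begin{itemize}
\item[(a)] If $|S(\xi)|\ge H^{-1/(4K^2)}$, then $Z(\xi)\le H^{1/8}$ and
  $S(\xi)\ll Z(\xi)^{\eps-1/K}$.
\item[(b)] If $|T(\xi)|\ge L^{-A}$, then $Z(\xi)\le H^{1/8}$ and
  $T(\xi)\ll_A Z(\xi)^{\eps-1/K}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two inverse theorems. Wooley \cite[Theorem~1.6]{Wool} proved that
if $\tau^{-1}>4K(K-1)$, $\delta>K\tau$ and $|S(\xi)|\ge H^{-\tau}$, then
$Z(\xi)\le H^\delta$. This gives the first claim of (a). Matom\"aki and
Shao \cite[Theorem~1.3]{MaSh} proved, for $H=P^{\vartheta}$ with
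$\vartheta>2/3$, that $|T(\xi)|\ge L^{-A}$ implies $Z(\xi)\le L^B$ with
$B=B(A,K)$. (They use the von Mangoldt function; the higher prime powers
are negligible here.) This gives the first claim of (b).

Let $q$ attain the minimum $Z=Z(\xi)$. Write $\xi_j=a_j/q+\zeta_j$,
where $a_j$ is an integer nearest to $q\xi_j$. By minimality,
$\gcd(q,a_1,\dots,a_K)=1$, and
\[
  Z\asymp q\Big(1+\sum_jH^j|\zeta_j|\Big).
\]
Put
\[
  V=\sum_{y\bmod q}e(a(y)/q),\qquad I=\frac1H\int_0^He(\zeta(y))\,dy .
\]
By \cite[Theorems 7.1--7.3]{Vaug},
\begin{equation}\label{2.4}
  V\ll q^{1-1/K+\eps},\qquad I\ll(Z/q)^{-1/K},\qquad
  S(\xi)=q^{-1}VI+O(Z/H).
\end{equation}
This proves (a).

For (b), split the primes into residue classes modulo $q$. Lemma~\ref{l2}
and partial summation give
\[
  T(\xi)=\varphi(q)^{-1}V^*I+O(ZL^{-2B}),
\]
where $V^*$ is the sum $V$ restricted by $(P+y,q)=1$. The error term is
$O(1/Z)$, so it suffices to show that $V^*\ll q^{1-1/K+\eps}$. By
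M\"obius inversion,
\[
  |V^*|\le\sum_{m\mid q}\bigg|\sum_{z\bmod q/m}e\big(a(mz-P)/q\big)\bigg| .
\]
The non-constant coefficients of $a(z-P)$ have no factor in common with
$q$. Hence the non-constant coefficients of $a(mz-P)/q$ have a least
common denominator that divides $q/m$ and is at least $q/m^K$. By the
first bound in \eqref{2.4}, each inner sum is
$\ll(q/m)(q/m^K)^{-1/K}q^\eps=q^{1-1/K+\eps}$. The divisor bound
completes the proof.
\end{proof}

\subsection{Diminishing ranges}

\begin{lemma}\label{l5}
For fixed $t\ge0$ and large $M$,
\[
  \big|t\cP\cap[0,M]\big|\ge M^{1-(1-1/k)^t-\eps}.
\]
\end{lemma}

\begin{proof}
The case $t=0$, where $0\cP=\{0\}$, is trivial. Put $Y=M^{1-1/k}$ and
define $x$ by $f(x)=M/2$. By \eqref{2.3}, there are $x^{1-o(1)}$ primes
with $M/4\le f(p)\le M/2$. An interval of length $2Y$ contains $[f(p)]$
for at most
\[
  O\big(1+Y/f'(x)\big)\le x^{1-d/k+o(1)}
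\]
of these primes. So among their values $[f(p)]$ we can find
$x^{d/k-o(1)}=M^{1/k-o(1)}$ that differ pairwise by more than $Y$. The
sums of one of these values and an element of $t\cP\cap[0,Y]$ are
distinct elements of $(t+1)\cP\cap[0,M]$. The lemma follows by induction.
\end{proof}

\section{From a large sumset to a basis}\label{s3}

All three theorems rest on the following result.

\begin{proposition}\label{p1}
Let $\cS$ be $\cA$ or $\cP$. Suppose that $t\in\mathbb N$ satisfies
\begin{equation}\label{3.1}
  \big|t\cS\cap[0,M]\big|\ge M^{1-1/(11k^2)}\qquad\text{for all large }M,
\end{equation}
and put $s=2t+8k+5$. Then every full set $\cB$ has a finite subset $\cF$
such that $s\cS+\cF$ contains all large integers.
\end{proposition}

Put $w=2K+2=8k+2$. Let $N$ be the large integer to be represented; the
symbol $o(\cdot)$ refers to $N\to\infty$. Let $X$ be the largest integer
with $f(3X)\le N/(4w)$. Take $\psi$, $P$, $H$ and $\mu$ from
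Lemma~\ref{l3}, and set
\[
  L=\log P,\qquad b_j=\frac{f^{(j)}(P)}{j!}\quad(1\le j\le K),\qquad M=b_1H .
\]
Then $f(P)\asymp N$, $M=P^{d-1/4+o(1)}\le P^k$ and $M=o(N)$. Since
$d>1/3$, we have $M\to\infty$. For real $\beta$, we write $S(\beta)$,
$T(\beta)$ and $Z(\beta)$ for the values of $S$, $T$ and $Z$ at
$(\beta b_1,\dots,\beta b_K)$.

\subsection{Frequencies of small height}

Let $l\ge1$ be the least index for which $f^{(l)}$ is bounded. By
\eqref{2.1}, $l\le k+1\le K$. The functions $f,\dots,f^{(l-1)}$ tend to
$+\infty$, so \eqref{2.2} gives
\begin{equation}\label{3.2}
  0<b_{j-1}\le jPL^2b_j\qquad(2\le j\le l).
\end{equation}
Also $b_l=b+o(1)$, where $b\ge0$ depends only on $f$.

\begin{lemma}\label{l6}
Let $0<Y\le H^{1/4}$. If $|\gamma b_l|\le YH^{-l}$ and
$\|\gamma b_j\|\le YH^{-j}$ for $1\le j<l$, then $|\gamma|\le Y/M$.
\end{lemma}

\begin{proof}
Suppose that $2\le j\le l$ and $|\gamma b_j|\le YH^{-j}$. By \eqref{3.2},
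\[
  |\gamma b_{j-1}|\le jPL^2YH^{-2}<\tfrac12 .
\]
Therefore $|\gamma b_{j-1}|=\|\gamma b_{j-1}\|\le YH^{1-j}$. Descending
from $j=l$, we reach $|\gamma b_1|\le Y/H$.
\end{proof}

\begin{lemma}\label{l7}
Let $1\le Y\le H^{1/8}$. In any interval of length $1$, the $\beta$ with
$Z(\beta)\le Y$ form a set of measure $O(Y^2/M)$.
\end{lemma}

\begin{proof}
Classify these $\beta$ by a number $q\le Y$ that attains $Z(\beta)$ and
by the integer nearest to $q\beta b_l$. As $b_l\ll1$, there are $O(q)$
classes for each $q$. If $\beta$ and $\beta'$ lie in the same class, then
Lemma~\ref{l6} applies to $\gamma=q(\beta-\beta')$ with $2Y$ in place of
$Y$. So each class has diameter at most $2Y/(qM)$. Now sum over $q$.
\end{proof}

The frequencies of bounded height are essentially multiples of one
number.

\begin{lemma}\label{l8}
Fix $Q\in\mathbb N$. There are a real number $\theta$, depending only on
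$f$ and $Q$, and a real number $\theta'=\theta+o(1)$ with the following
property. If $|\beta|\le Q+1$ and $Z(\beta)\le Q$, then
\[
  \beta=m\theta'+O_Q(1/M)\qquad\text{for some integer } m\ll_Q1 .
\]
\end{lemma}

\begin{proof}
Implied constants in this proof may depend on $Q$. Put $Q_1=Q!$. Let
$\theta=1/(Q_1b)$ if $b>0$, and $\theta=0$ if $b=0$. Each $\beta$ as in
the lemma satisfies $\|Q_1\beta b_j\|\ll H^{-j}$ for all $j$. Let
$m(\beta)\ll1$ be the integer nearest to $Q_1\beta b_l$.

Suppose that $m(\beta)=0$ for all these $\beta$, as happens for large $N$
when $b=0$. Then Lemma~\ref{l6} gives $\beta\ll1/M$, and we take
$\theta'=\theta$.

Otherwise $b>0$. Choose $\beta^*$ with $m^*=m(\beta^*)\ne0$, and put
$\theta'=\beta^*/m^*$. Since $Q_1\beta^*b_l=m^*+o(1)$, we have
$\theta'=\theta+o(1)$. For any $\beta$ as in the lemma, the number
$\gamma=Q_1(m^*\beta-m(\beta)\beta^*)$ satisfies $\gamma b_l\ll H^{-l}$
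and $\|\gamma b_j\|\ll H^{-j}$ for $j<l$. Lemma~\ref{l6} gives
$\gamma\ll1/M$, that is, $\beta=m(\beta)\theta'+O(1/M)$.
\end{proof}

\subsection{The generating functions}

Put $\cU=t\cS\cap[0,M]$ and, for $0\le\alpha\le1$,
\begin{align*}
  U(\alpha)&=\frac1{|\cU|}\sum_{u\in\cU}e(\alpha u),\\
  F_0(\alpha)&=\frac1H\sum_{P<n\le P+H}\psi(f(n)+\mu)\,e(\alpha[f(n)]),\\
  F(\alpha)&=\frac1H\sum_{P<p\le P+H}\psi(f(p)+\mu)\,e(\alpha[f(p)])\log p .
\end{align*}
All three are $O(1)$. By Parseval's identity and \eqref{3.1},
\begin{equation}\label{3.3}
  \int_0^1|U(\alpha)|^2\,d\alpha=|\cU|^{-1}\le P^{1/(11k)}M^{-1}.
\end{equation}

The periodic function $\psi(y)e(-\alpha\{y\})$ is smooth, and each of its
derivatives is bounded uniformly in $\alpha$. Hence
\[
  \psi(y)e(\alpha[y])=\sum_{h\in\mathbb Z}c_h(\alpha)e((\alpha+h)y),
  \qquad c_h(\alpha)\ll(1+|h|)^{-3}.
\]
We use this with $y=f(n)+\mu$, recalling that $[f(n)+\mu]=[f(n)]$. By
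\eqref{2.1} and Taylor's theorem, for $0\le y\le H$,
\[
  f(P+y)=f(P)+b_1y+\dots+b_Ky^K+O(P^{-1/5}),
\]
because $d-(K+1)/4\le-1/4$. It follows that
\begin{equation}\label{3.4}
  F_0(\alpha)\ll\sum_h\frac{|S(\alpha+h)|}{(1+|h|)^3}+P^{-1/5},\qquad
  F(\alpha)\ll\sum_h\frac{|T(\alpha+h)|}{(1+|h|)^3}+P^{-1/5}.
\end{equation}

Let $\Psi(\beta)=Z(\beta)^{-2-1/K}$ when $Z(\beta)\le H^{1/8}$, and let
$\Psi(\beta)=0$ otherwise. Put
\[
  \Psi^*(\alpha)=\sum_h\frac{\Psi(\alpha+h)}{(1+|h|)^3}.
\]
Note that $w/K=2+2/K$ and $H^{w/(4K^2)}\ge P^{3/(32k)}$. We raise
\eqref{3.4} to the power $w$, and apply H\"older's inequality and
Lemma~\ref{l4} with $A=w+1$. This gives
\begin{equation}\label{3.5}
  |F_0(\alpha)|^w\ll\Psi^*(\alpha)+P^{-3/(32k)},\qquad
  |F(\alpha)|^w\ll\Psi^*(\alpha)+L^{-w(w+1)}.
\end{equation}

For $Q\in\mathbb N$ define the major and minor arcs by
\[
  \mathfrak M=\{\alpha\in[0,1]\mid Z(\alpha+h)\le Q
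  \text{ for some integer } |h|\le Q\},\qquad
  \mathfrak m=[0,1]\setminus\mathfrak M .
\]
By Lemma~\ref{l7} and a dyadic decomposition, the integral of $\Psi$ over
the part of a unit interval where $Z(\beta)\ge Q$ is $O(Q^{-1/K}M^{-1})$.
We use this as it stands for $|h|\le Q$, and with $1$ in place of $Q$ for
$|h|>Q$. We obtain
\begin{equation}\label{3.6}
  \int_0^1\Psi^*(\alpha)\,d\alpha\ll M^{-1},\qquad
  \int_{\mathfrak m}\Psi^*(\alpha)\,d\alpha\ll Q^{-1/K}M^{-1},
\end{equation}
with implied constants independent of $Q$.

\subsection{A variant of the circle method}

Since $3/32>1/11$, the bounds \eqref{3.3}, \eqref{3.5} and \eqref{3.6}
give
\[
  \int_0^1|F_0|^w|U|^2\,d\alpha\ll M^{-1}.
\]
As $w$ is even, this integral counts the solutions of an equation with
non-negative weights. The weights in $F$ are at most $2L$ times those in
$F_0$. Hence
\begin{equation}\label{3.7}
  \int_0^1|F|^w|U|^2\,d\alpha\ll L^wM^{-1}.
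\end{equation}

Put $\Phi=F^{w+1}U^2$. By \eqref{3.5}, at each point either
$|F|^w\ll\Psi^*$ or $|F|\ll L^{-w-1}$. Thus
\[
  |\Phi|\ll\Psi^*+L^{-w-1}|F|^w|U|^2 .
\]
From \eqref{3.6} and \eqref{3.7} we deduce that
\begin{equation}\label{3.8}
  \int_0^1|\Phi|\,d\alpha\ll M^{-1},\qquad
  \int_{\mathfrak m}|\Phi|\,d\alpha\ll\big(Q^{-1/K}+L^{-1}\big)M^{-1}.
\end{equation}

Now consider
\[
  R(n)=\int_0^1\Phi(\alpha)e(-\alpha n)\,d\alpha .
\]
We have $R(n)\ge0$, and $R(n)>0$ implies
$n\in(w+1)\cP+2\cU\subseteq(s-2)\cS$. By \eqref{2.3}, $R$ is supported on
an interval of length $O(M)$, and this support lies in $[0,N/2]$ by the
choice of $X$. Also $\sum_nR(n)=F(0)^{w+1}\gg1$ by Lemma~\ref{l3}. So
there is an integer $n_0\in[0,N/2]$ with
\[
  R(n_0)\ge c_0/M,
\]
where $c_0>0$ depends only on $f$.

Using \eqref{3.8}, fix $Q$ so that
$\int_{\mathfrak m}|\Phi|\,d\alpha\le c_0/(4M)$ for all large $N$. Take
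$\theta$ and $\theta'$ from Lemma~\ref{l8}. For $\alpha\in\mathfrak M$ and
$z\in\mathbb Z$, that lemma gives
$\|\alpha z\|\ll_Q\|\theta'z\|+|z|/M$. Therefore
\[
  |R(n_0+z)-R(n_0)|\le\int_0^1|\Phi(\alpha)|\,|e(\alpha z)-1|\,d\alpha
  \le\frac{c_0}{2M}+O_Q\Big(\frac{\|\theta'z\|+|z|/M}{M}\Big).
\]
Consequently there is a $\rho>0$, independent of $N$, such that
\begin{equation}\label{3.9}
  n_0+z\in(s-2)\cS\qquad\text{whenever }\ |z|\le\rho M
  \ \text{ and }\ \|\theta'z\|\le\rho .
\end{equation}

\subsection{The remaining summands}

Define $x$ by $f(x)=N-n_0$, so that $x\asymp P$. By Lemma~\ref{l2}, there
is a prime $p_0\in(x,x+x^{5/8}]$. By \eqref{2.3},
\[
  z_0=N-n_0-[f(p_0)]\ll1+f'(P)P^{5/8}=o(M).
\]
We shall find a finite set $\cF\subseteq\cB$, independent of $N$, and
elements $y\in\cP$ and $a\in\cF$ with
\begin{equation}\label{3.10}
  y=o(M),\qquad\|\theta'(z_0-y-a)\|\le\rho .
\end{equation}
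Then \eqref{3.9} applies to $z=z_0-y-a$, and
\[
  N=(n_0+z)+[f(p_0)]+y+a\in s\cS+\cF,
\]
which proves the proposition.

\paragraph*{{\bf Case 1:}} $\theta$ is irrational. As $\cB$ is full, it
has a finite subset $\cF$ such that every real number is within $\rho/2$
of $\theta\cF$ modulo $1$. Since $\theta'=\theta+o(1)$, every real number
is within $\rho$ of $\theta'\cF$ modulo $1$ for large $N$. So
\eqref{3.10} holds with $y=\min\cP$ and a suitable $a$.

\paragraph*{{\bf Case 2:}} $\theta$ is rational, with denominator $q$.
Let $\cF\subseteq\cB$ be a complete set of residues modulo $q$, and put
$\nu=\theta'-\theta=o(1)$. We first choose $y\in\cP$ with $y=o(M)$ and
\begin{equation}\label{3.11}
  \|\nu(z_0-y)\|\le\rho/2 .
\end{equation}
If $|\nu z_0|\le\rho/4$, take $y=\min\cP$. Otherwise
$1/|\nu|<4|z_0|/\rho=o(M)$. In this case choose a real number
$y^*\in[1/|\nu|,2/|\nu|]$ with $\nu(z_0-y^*)\in\mathbb Z$. Then $y^*$ is
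large. By \eqref{2.3} and the prime number theorem, there is a $y\in\cP$
with $y=(1+o(1))y^*$, and it satisfies \eqref{3.11}.

Now take $a\in\cF$ with $a\equiv z_0-y\pmod q$. Then
\[
  \|\theta'(z_0-y-a)\|=\|\nu(z_0-y-a)\|\le\rho/2+o(1),
\]
and \eqref{3.10} follows. \qed

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\subsection{Proof of Theorem \ref{thmB}}

A set that contains all large integers is full, so
$\Gamma(\cS)\le\ord(\cS)$.

Let $t=\lceil k\log(11k^2)\rceil$. Then $(1-1/k)^t<1/(11k^2)$, so
\eqref{3.1} holds by Lemma~\ref{l5}. As $2\log11<5$,
\[
  s=2t+8k+5\le4k\log k+13k+7 .
\]
If $\Gamma(\cS)$ is finite, Proposition~\ref{p1} with
$\cB=\Gamma(\cS)\cS$ gives $\ord(\cS)\le\Gamma(\cS)+s$.

Next take $\cB=\mathbb Z$ in Proposition~\ref{p1}. This shows that $s\cS$
always has bounded gaps. By \cite[Lemma~2.3]{CKW}, a set with this
property is an asymptotic basis if its differences have greatest common
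divisor $1$. The converse is clear, since otherwise each sumset of $\cS$
lies in a single residue class to some modulus $q\ge2$.

Finally, assume \eqref{1.2}. If $f$ satisfies the hypothesis of
Theorem~\ref{thmA}, we show in \S\ref{s4.2} that $\cP$ is full. If not,
then $f=\lambda g+O(1)$ with $g\in\mathbb Z[x]$ non-constant, and
$\lambda$ is irrational by \eqref{1.2}. Lemma~\ref{l1} then shows that
$f(p)/q$ is uniformly distributed modulo $1$ for each $q\in\mathbb N$. In
both cases $\cP$ meets every residue class, so the greatest common
divisor is $1$ for $\cP$ and for $\cA$. \qed

\subsection{Proof of Theorem \ref{thmA}}\label{s4.2}

By the inequality in Theorem~\ref{thmB}, it suffices to show that $\cP$
is full. Fix $\theta\in\mathbb R$. Let $\iota(y)=(y,\theta y)$ modulo
$\mathbb Z^2$, and let $\mathbb K$ be the closure of $\iota(\mathbb R)$.
This is a compact group. Its non-trivial characters are given on
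$\iota(\mathbb R)$ by $e(\omega y)$, with
$0\ne\omega\in\mathbb Z+\theta\mathbb Z$.

If $\iota(f(p))$ is close to $\iota(n+\frac12)$, then $[f(p)]$ is close to
$f(p)-\frac12$, and so $\|\theta([f(p)]-n)\|$ is small. It is therefore
enough to prove that the points $\iota(f(p))$ are dense in $\mathbb K$.
If $\omega f(p)$ is uniformly distributed modulo $1$ for every
$\omega\ne0$, this follows from Weyl's criterion.

Otherwise Lemma~\ref{l1} gives $f=\lambda g+r$ with
$\lambda\in\mathbb R$, $g\in\mathbb Z[x]$ and $r=O(\log x)$. By
hypothesis $r$ is unbounded, so $r(x)\to\pm\infty$. The function $xr'(x)$
has a limit, which is finite because $r=O(\log x)$. Thus $r'(x)\ll1/x$.

For $c>1$ and real $\omega$, the mean of $e(\omega\lambda g(p))$ over
$x<p\le cx$ tends to a limit that does not depend on $c$. This follows
from Lemma~\ref{l1} if a non-constant coefficient of $\omega\lambda g$ is
irrational, and from the prime number theorem in progressions otherwise.
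Hence the points $\iota(\lambda g(p))$, $x<p\le cx$, have a limiting
distribution on $\mathbb K$ that does not depend on $c$. Let $\xi$ be a
point of its support.

Now let $\zeta\in\mathbb K$ and $\delta>0$ be given. Choose $c>1$ so that
$\iota(r(y))$ stays within $\delta$ of $\iota(r(x))$ for $x\le y\le cx$
and large $x$. The image under $\iota$ of any half-line is dense in
$\mathbb K$. So there are arbitrarily large $x$ with $\iota(r(x))$ within
$\delta$ of $\zeta-\xi$. For large such $x$, some prime $p\in(x,cx]$ has
$\iota(\lambda g(p))$ within $\delta$ of $\xi$. Then $\iota(f(p))$ is
within $3\delta$ of $\zeta$. \qed

\section{Proof of Theorem \ref{thmC}}

Write $G=G(vd)$ and $\sigma=\kappa/d<1$. Let $Y$ be a large real number.
There are integers $y_i\ge0$ with
\[
  [Y/\lambda]=y_1^{vd}+\dots+y_G^{vd}.
\]
Put $n_i=\max(y_i^v,\lceil x_0\rceil)$. Since $n_i\ll Y^{1/d}$, we have
$[f(n_i)]=\lambda y_i^{vd}+O(Y^\sigma)$. So there is a constant $C>0$
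such that every large $Y$ is within $CY^\sigma$ of an element of $G\cA$.
Applying this to $Y-2CY^\sigma$, we find $u\in G\cA$ with
\[
  CY^\sigma\le Y-u\le3CY^\sigma .
\]

The remainder $Y-u$ is again large, so the step can be repeated. After
$m$ steps we obtain $u\in(mG)\cA$ with $0\le Y-u\ll Y^{\sigma^m}$.
Letting $Y$ range over $[M/2,M]$, we get
\[
  \big|(mG)\cA\cap[0,M]\big|\gg M^{1-\sigma^m}.
\]
Take $m=[\log(11k^2)/\log(d/\kappa)]+1$, so that $\sigma^m<1/(11k^2)$.
Then \eqref{3.1} holds with $\cS=\cA$ and $t=mG$. If $\Gamma(\cA)$ is
finite, Proposition~\ref{p1} with $\cB=\Gamma(\cA)\cA$ gives
\[
  \ord(\cA)\le\Gamma(\cA)+2mG+8k+5,
\]
and otherwise there is nothing to prove. When $d\ge2$ and
$\kappa\le d^{1-\eta}$, we have $m\ll1/\eta$ with an absolute constant.
The last assertion now follows from \eqref{1.1}. \qed

\end{document}
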